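\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Asymptotic Competitive Ratio of Double Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an auctioneer who buys units from sellers and resells them to buyers, with no prior information about values or costs. The benchmark $\F$ is the best profit from at least two trades with a single price on each side. When units are free, the optimal competitive ratio of a truthful auction is known to be $\lambda\approx2.43$. For double auctions the best upper bound has been $3.75$ since 2002, and it is open whether strategic sellers make the problem harder.

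We show that asymptotically they do not. For every $\eps>0$ there is a truthful double auction with expected profit at least $\F/(\lambda+\eps)$, less a constant multiple of the value of the marginal efficient buyer. No ratio below $\lambda$ is possible in this sense. We also obtain the optimal ratio, with no additive loss, in markets whose best sale uses a small fraction of the efficient trades. For arbitrary markets we give an explicit $3.35$-competitive auction. The last two results extend to supply chains with any number of sides.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider profit maximization by an intermediary in a two-sided market. Each buyer wants one unit of a good, each seller can supply one unit, and the intermediary keeps the difference between what it collects and what it pays. Ad exchanges, ride-hailing platforms and resellers of computing capacity are all in this position. Such an intermediary often has no reliable model of either side. We therefore look for truthful mechanisms whose profit is close to a benchmark on every input.

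The basic problem of this kind is the digital goods auction~\cite{GHW01,GHKSW06}, in which units cost nothing. For bids $b_1\ge b_2\ge\cdots$ the benchmark is $\max_{k\ge2}kb_k$, the best revenue from one price with at least two sales. An auction is $\gamma$-competitive if its expected revenue is always at least a $1/\gamma$ fraction of the benchmark. Goldberg et al.~\cite{GHKS04} proved that $\gamma\ge\lambda$, where $\lambda\approx2.43$ is an explicit constant (often quoted as $2.42$). Chen, Gravin and Lu~\cite{CGL14} proved that this bound is attained.

Deshmukh, Goldberg, Hartline and Karlin~\cite{DGHK02} extended the framework to double auctions. With sellers' costs $0\le s_1\le s_2\le\cdots$, the benchmark becomes $\F=\max_{k\ge2}k(b_k-s_k)$. They showed that a $\gamma$-competitive digital goods auction yields a $2\gamma$-competitive double auction, and they gave a direct construction with ratio $3.75$. To our knowledge this bound has not been improved, and $\lambda$ is still the best lower bound. The new difficulty is that units now have a cost. This cost is private and rises with the quantity traded, and the two sides must trade equal quantities. An optimal digital goods auction sells an unpredictable quantity, so it cannot simply be run once on each side.

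Let $\ell$ be the number of efficient trades, that is, the number of $k$ with $b_k>s_k$. We prove three results.
\begin{enumerate}
\item For every $\eps\in(0,1/10]$ there is a truthful double auction with expected profit at least
\[
(1-6\eps)\,\F/\lambda-O\big(\eps^{-3}\log(1/\eps)\big)\cdot b_\ell
\]
in every market (Theorem~\ref{thm:additive}). No ratio below $\lambda$ is possible with an additive loss of $O(b_\ell)$ (Theorem~\ref{thm:lower}). In this sense the asymptotic competitive ratio of double auctions is exactly $\lambda$.
\item For every $\eps\in(0,1/2)$ there is a truthful auction with ratio $\lambda/(1-2\eps)$, and no additive loss, in all markets whose best sale has at most $\eps(\ell-1)$ trades (Theorem~\ref{thm:thick}). The lower bound of $\lambda$ applies to these markets too.
\item There is an explicit truthful auction with ratio $2+\frac{77}{32}\ln\frac74<3.35$ in all markets (Theorem~\ref{thm:general}).
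\end{enumerate}
The last two results hold with the same constants when a trade needs one agent from each of $d$ sides, for any $d$.

The additive term in the first result is the value of a constant number of units to the \emph{lowest} efficient buyer. It does not depend on the high bids, which are the source of the lower bound. We do not determine the optimal ratio over all markets with no additive term. Our results place it between $\lambda$ and $3.35$. The first two mechanisms call the auction of~\cite{CGL14}, and we make no claim about their running time.

\paragraph{Our techniques.}
For any threshold price $p$, the profit of a sale splits as
\[
k(b_k-s_k)=k(b_k-p)+k(p-s_k).
\]
Each term is a one-sided benchmark. Choosing one of the two at random loses a factor of $2$, and we give two ways to avoid this loss.

In thick markets (Section~\ref{sec:thick}) we collect both terms at once. We set aside a small random reserve of agents on each side and ignore their bids. The reserve then absorbs any difference between the quantities chosen by the one-sided auctions.

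When the best sale may use most of the market, such a reserve is too small. In Section~\ref{sec:additive} we instead learn $p$ from a sample, choosing it to suit the best \emph{large} sale. At this price the first term alone accounts for almost all the profit of every large sale. For a small sale, the second term is at most a constant multiple of $b_\ell$. A single digital goods auction with unit cost $p$ therefore competes with sales of all sizes.

For arbitrary markets (Section~\ref{sec:general}) we match the agents by rank and decide the fate of each rank by consensus rounding. Quantities then balance by construction. Truthfulness needs an argument, because an agent who changes its bid is matched with different partners.

\paragraph{Related work.}
Competitive auctions were introduced by Goldberg, Hartline and Wright~\cite{GHW01}, who also introduced pricing from a random sample. Fiat et al.~\cite{FGHK02} considered an auctioneer with public fixed costs. Baliga and Vohra~\cite{BV03} studied sampling for profit in large double auctions with independently drawn values. Goldberg and Hartline~\cite{GH03} used consensus rounding, mixed with the Vickrey auction, to obtain ratio $3.39$ for digital goods. The $3.75$ bound of~\cite{DGHK02} is also based on consensus. Section~\ref{sec:general} uses the same rounding and the same kind of mixture. Splitting value minus cost at a threshold learned from a sample appears in the work of Barman et al.~\cite{BUCM12} on secretary problems with a public convex cost. Chen, Gravin and Lu~\cite{CGL15} split benchmarks into sums to improve the ratios for multi-unit auctions. Discarding the least valuable efficient trade is McAfee's trade reduction~\cite{M92}, which Babaioff and Nisan~\cite{BN04} extended to supply chains. Those two papers, like~\cite{SHA18}, aim at gains from trade rather than profit.

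\section{Notation and Preliminaries}
\label{sec:prelim}

A market has $d\ge2$ sides, and an outcome is feasible if it has equally many winners on every side. Each agent has a private real value for winning. A seller with cost $s$ has value $-s$. Agents have fixed indices, which break ties, so the agents of each side are strictly ranked by value. Let $v^\sigma_k$ be the value at rank $k$ on side $\sigma$, and let $n$ be the size of the smallest side. We use the following quantities.
\begin{itemize}
\item The \emph{margin} at rank $k\le n$ is $g_k=\sum_\sigma v^\sigma_k$. It is nonincreasing in $k$. In a double auction $g_k=b_k-s_k$.
\item The \emph{benchmark} is $\F=\max\{0,\max_{2\le k\le n}kg_k\}$.
\item The number of \emph{efficient trades} is $\ell=|\{k:g_k>0\}|$, and $m=\ell-1$.
\item An agent is \emph{active} if its rank is at most $m$. The \emph{base} of side $\sigma$ is $a^\sigma=v^\sigma_\ell$, so that $\sum_\sigma a^\sigma=g_\ell>0$.
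\end{itemize}
If $\ell\le1$ then $\F=0$ and our mechanisms make no trades. We assume $\ell\ge2$ from now on.

A deterministic allocation rule is \emph{monotone} if a winner who raises its bid still wins. Such a rule is truthful and individually rational when losers pay nothing and each winner pays its \emph{threshold}, the infimum of its winning bids~\cite{My81}. A seller's threshold is minus the amount it receives. We call a distribution over such mechanisms \emph{truthful}. It thus suffices to say who wins, and the profit is the sum of the winners' thresholds.

\begin{lemma}
\label{lem:active}
Let $i$ be an active agent on side $\sigma$, and fix all other bids. Then $i$ is active exactly when it outranks the agent currently at rank $\ell$ on its side. For all such bids of $i$, the number $\ell$, the bases and the set of active agents are the same.
\end{lemma}
\begin{proof}
While $i$ outranks that agent, the ranks from $\ell$ onward are unchanged. Hence $g_\ell>0$ is unchanged, as are all later margins, and the claims follow. Otherwise $i$ has rank at least $\ell$. No margin has increased, so the number of efficient trades is at most $\ell$ and $i$ is not active.
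\end{proof}

So a rule that serves only active agents is monotone as long as it is monotone for a fixed active set and fixed bases. Every winner on side $\sigma$ then pays at least $a^\sigma$.

We use the following results on digital goods as a black box. Let
\[
\lambda_N=1-\sum_{i=2}^N\Big(\frac{-1}{N}\Big)^{i-1}\frac{i}{i-1}\binom{N-1}{i-1}.
\]
This sequence increases from $\lambda_2=2$ to its limit $\lambda$.

\begin{theorem}
\label{thm:known}
Let $N\ge2$.
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem 2]{CGL14})} There is a truthful digital goods auction for $N$ bidders whose expected revenue on all positive bids $b_1\ge\dots\ge b_N$ is at least $\max_{2\le k\le N}kb_k/\lambda_N$.
\item[(b)] \textup{(\cite{GHKS04})} If $N$ values are drawn independently with $\Pr[b\ge x]=1/x$ for $x\ge1$, and then sorted, we have $\E[\max_{2\le k\le N}kb_k]=N\lambda_N$.
\end{enumerate}
\end{theorem}

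For a list $u$ of real bids, let $\F_K(u)$ be the maximum of $0$ and of $ku_{(k)}$ over $2\le k\le\min\{K,|u|\}$. Here $u_{(k)}$ is the $k$th highest bid. The next lemma is the standard reduction from limited to unlimited supply~\cite{GHKSW06}.

\begin{lemma}
\label{lem:supply}
For every $K$ there is a truthful auction $\D_K$ that has at most $K$ winners, charges nonnegative prices, and has expected revenue at least $\F_K(u)/\lambda$ on every list $u$.
\end{lemma}
\begin{proof}
Call a bidder a candidate if its bid is positive and among the $K$ highest. If there are at least two candidates, run the auction of Theorem~\ref{thm:known}(a) on them. A candidate who raises its bid remains one, and the set of candidates is the same for all bids that make it one. The rule is therefore monotone. A winner's threshold is the larger of its price in the inner auction and its threshold for being a candidate.
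\end{proof}

\subsection{Sampling}

Our first two mechanisms remove some agents at random. The following lemmas bound the effect of doing so.

\begin{lemma}
\label{lem:thin}
Suppose each of $k$ agents is removed with probability at most $\eps$, not necessarily independently. If $N$ agents remain, then $\E[N\cdot\ind\{N\ge2\}]\ge(1-2\eps)k$ for every $k\ge2$.
\end{lemma}
\begin{proof}
We have $\E[N]\ge(1-\eps)k$. The event $N=1$ requires a removal, so $\Pr[N=1]\le\eps k$. Subtracting gives the claim.
\end{proof}

\begin{lemma}
\label{lem:chernoff}
Let $d=2$, $\eps\in(0,1)$ and $k_0=\lceil3\eps^{-3}\ln(24\eps^{-4})\rceil$. Sample each active agent independently with probability $\eps$. Let $\Ev$ be the event that, on both sides and for all $k_0\le k\le m$, the number of sampled agents among the top $k$ lies in $[(1-\eps)\eps k,(1+\eps)\eps k]$. Then $\Pr[\Ev]\ge1-\eps$.
\end{lemma}
\begin{proof}
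By the Chernoff bound, a given side and a given $k$ fail with probability at most $2e^{-\eps^3k/3}$. Since $1-e^{-x}\ge x/2$ on $[0,1]$, the total failure probability is at most
\[
\frac{4e^{-\eps^3k_0/3}}{1-e^{-\eps^3/3}}\le24\eps^{-3}e^{-\eps^3k_0/3}\le\eps.\qedhere
\]
\end{proof}

\section{Profit Maximization in Thick Markets}
\label{sec:thick}

We start with markets whose best sale uses few of the efficient trades. The number of sides is arbitrary. Define the \emph{shifted bid} of an active agent with value $v$ on side $\sigma$ to be $v-a^\sigma$ if $\sigma\ne1$, and $v-a^1+g_\ell$ if $\sigma=1$. Shifted bids are nonnegative. Writing $u^\sigma_k$ for the shifted bid at rank $k\le m$, we have
\begin{equation}
\label{eq:split}
g_k=\sum_\sigma u^\sigma_k .
\end{equation}
Algorithm~\ref{alg:thick} runs a separate auction for each term of this sum.

\begin{algorithm}
\caption{Auction for thick markets, with parameter $\eps\in(0,1/2)$}
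\label{alg:thick}
\begin{algorithmic}[1]
\STATE Draw a uniformly random order of the agents on each side. Set $K=\lfloor\eps m\rfloor$.
\STATE On each side, put the first $K$ active agents in this order into the \emph{reserve}.
\STATE On each side $\sigma$, run $\D_K$ on the shifted bids of the other active agents. Its $q_\sigma$ winners win.
\STATE Set $q=\max_\sigma q_\sigma$. On each side $\sigma$, the first $q-q_\sigma$ agents of the reserve also win.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:thick}
Algorithm~\ref{alg:thick} is feasible and truthful. Its profit is at least the total revenue of the $d$ copies of $\D_K$.
\end{lemma}
\begin{proof}
Since $q\le K$, the reserves are large enough and every side has $q$ winners. Fix the coins, the active set and the bases. The bids of reserve agents are never read, and any other active agent wins exactly when it wins in $\D_K$. By Lemma~\ref{lem:active} the rule is monotone.

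A winning reserve agent on side $\sigma$ pays $a^\sigma$. A winner with price $\pi$ in $\D_K$ pays at least $a^\sigma+\pi$ if $\sigma\neq1$, and at least $a^1-g_\ell+\pi$ if $\sigma=1$. So the profit exceeds the total of these prices by at least
\[
q\sum_\sigma a^\sigma-q_1g_\ell=(q-q_1)g_\ell\ge0.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:thick}
For any number of sides, the expected profit of Algorithm~\ref{alg:thick} is at least $(1-2\eps)\,kg_k/\lambda$ for every $k$ with $2\le k\le\eps(\ell-1)$.
\end{theorem}
\begin{proof}
Note that $k\le K$. Fix a side $\sigma$, and let $N$ be the number of its top $k$ agents outside the reserve. The benchmark $\F_K$ of the bids passed to $\D_K$ is at least $N\,\ind\{N\ge2\}\,u^\sigma_k$. Each active agent joins the reserve with probability $K/m\le\eps$. By Lemmas~\ref{lem:supply} and~\ref{lem:thin}, this copy of $\D_K$ has expected revenue at least $(1-2\eps)ku^\sigma_k/\lambda$. Now sum over $\sigma$ and apply~\eqref{eq:split} and Lemma~\ref{lem:thick}.
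\end{proof}

\section{Profit Maximization with an Additive Loss}
\label{sec:additive}

We now drop the assumption on the size of the best sale, and consider double auctions. Set
\[
\Delta=b_\ell-s_1 .
\]
Then $\Delta\le b_\ell$ because costs are nonnegative. Also $g_\ell\le\Delta$, and $s_\ell-s_k\le\Delta$ for every $k$. Fix $\eps\in(0,1/10]$, let $k_0$ be as in Lemma~\ref{lem:chernoff}, and put
\[
j_0=\lceil2\eps k_0\rceil,\qquad k_1=\frac{j_0}{\eps(1-\eps)} .
\]
Since $\eps k_0\ge10$, we have $2k_0\le k_1\le3k_0$.

Algorithm~\ref{alg:additive} fixes one price $p$ for the sellers and then treats the buyers as bidders in a digital goods auction with unit cost $p$. It finds $p$ by optimizing over the sample, but only among sales with at least $j_0$ trades. Smaller sales are too noisy to estimate, so they are left to the digital goods auction.

\begin{algorithm}
\caption{Double auction with a sampled seller price}
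\label{alg:additive}
\begin{algorithmic}[1]
\IF{$m<3k_0$}
\STATE Set $p=s_\ell$. Let $B$ and $S$ be the active buyers and the active sellers.
\ELSE
\STATE Sample each active agent independently with probability $\eps$. Let $b'_1\ge b'_2\ge\cdots$ and $s'_1\le s'_2\le\cdots$ be the sampled values and costs.
\STATE Call $j$ \emph{admissible} if $j\ge j_0$ and each side has at least $j$ sampled agents. If no $j$ is admissible, stop without trading.
\STATE Choose the smallest admissible $j$ that maximizes $j(b'_j-s'_j)$, and set $p=s'_j$.
\STATE Let $B$ be the unsampled active buyers. Let $S$ be the unsampled sellers who outrank the $j$th sampled seller.
\ENDIF
\STATE Run $\D_{|S|}$ on the buyers in $B$, with every bid reduced by $p$. Its $q$ winners win.
\STATE The $q$ sellers in $S$ with the smallest indices win.
\end{algorithmic}
\end{algorithm}

Let $\Phi$ be the value of the benchmark $\F_{|S|}$ on the reduced bids of $B$. Set $\Phi=0$ if the algorithm stops early.

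\begin{lemma}
\label{lem:addtruth}
Algorithm~\ref{alg:additive} is feasible and truthful. Its expected profit is at least $\E[\Phi]/\lambda$.
\end{lemma}
\begin{proof}
Feasibility holds because $q\le|S|$. Fix the coins, the active set and the bases. Sampled agents never win, and $p$ does not depend on the bid of any unsampled active agent. A buyer in $B$ cannot affect $S$, so it faces the monotone rule $\D_{|S|}$. A winning seller who lowers its cost leaves $p$, $S$ and $q$ unchanged, and so still wins. By Lemma~\ref{lem:active} the rule is monotone.

No seller wins with a cost above $p$, so each winning seller receives at most $p$. Each winning buyer pays at least $p$ plus its price in $\D_{|S|}$. The bound now follows from Lemma~\ref{lem:supply}.
\end{proof}

The next lemma says that large sales in the market and admissible sales in the sample correspond to each other.

\begin{lemma}
\label{lem:transfer}
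Suppose $m\ge3k_0$ and the event $\Ev$ holds.
\begin{enumerate}
\item[(a)] For every integer $k\in[k_1,m]$ there is an admissible $j$ with $j(b'_j-s'_j)\ge\eps(1-\eps)kg_k$. In particular, the algorithm does not stop early.
\item[(b)] If $j$ is admissible, then on each side at least $(1-2\eps)j/\eps$ unsampled agents outrank the $j$th sampled agent.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $j=\lceil\eps(1-\eps)k\rceil$, which is at least $j_0$. Each side has at least $j$ sampled agents among its top $k$. Thus $j$ is admissible and $b'_j-s'_j\ge g_k>0$.

For (b), let $r$ be the rank of the $j$th sampled agent. At most $(1+\eps)\eps k_0<j_0$ of the top $k_0$ agents are sampled, so $r>k_0$. Therefore $j\le(1+\eps)\eps r$, which gives $r\ge(1-\eps)j/\eps$. The number of unsampled agents of better rank is $r-j\ge(1-2\eps)j/\eps$.
\end{proof}

\begin{lemma}
\label{lem:phi}
For every $k$ with $2\le k\le m$ we have $\E[\Phi]\ge(1-6\eps)kg_k-3k_0\Delta$.
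\end{lemma}
\begin{proof}
We first record that for $k\le3k_0$,
\begin{equation}
\label{eq:small}
k(b_k-s_\ell)=kg_k-k(s_\ell-s_k)\ge kg_k-3k_0\Delta .
\end{equation}
If $m<3k_0$, then $|S|=m$ and $\Phi\ge k(b_k-s_\ell)$, so \eqref{eq:small} proves the lemma. Assume now that $m\ge3k_0$. Let $j$ be the index chosen by the algorithm.

Suppose $k\ge k_1$ and $\Ev$ holds. Put $N=\lceil(1-2\eps)j/\eps\rceil$, which is at least $2$. By Lemma~\ref{lem:transfer}(b), $|S|\ge N$ and at least $N$ buyers in $B$ have value at least $b'_j$. By the choice of $j$ and Lemma~\ref{lem:transfer}(a),
\[
\Phi\ge N(b'_j-p)\ge\frac{1-2\eps}{\eps}\,j(b'_j-s'_j)\ge(1-3\eps)kg_k .
\]
Since $\Phi\ge0$ always and $\Pr[\Ev]\ge1-\eps$, we get $\E[\Phi]\ge(1-4\eps)kg_k$.

Suppose instead that $k<k_1$. Let $N$ be the number of unsampled buyers among the top $k$. On $\Ev$, Lemma~\ref{lem:transfer}(b) gives
\[
|S|\ge(1-2\eps)j_0/\eps\ge(1-3\eps)k_1 .
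\]
Hence $|S|\ge2$ and $\min\{N,|S|\}\ge(1-3\eps)N$. Each of these $N$ buyers has reduced bid at least $b_k-p\ge b_k-s_\ell>0$. So on $\Ev$,
\[
\Phi\ge(1-3\eps)\,N\,\ind\{N\ge2\}\,(b_k-s_\ell).
\]
The complement of $\Ev$ contributes at most $\eps k$ to $\E[N\ind\{N\ge2\}]$. Lemma~\ref{lem:thin} therefore gives $\E[\Phi]\ge(1-3\eps)^2k(b_k-s_\ell)$, and \eqref{eq:small} completes the proof.
\end{proof}

\begin{theorem}
\label{thm:additive}
In every two-sided market, the expected profit of Algorithm~\ref{alg:additive} is at least
\[
(1-6\eps)\,\F/\lambda-2k_0\Delta ,
\]
where $k_0=O(\eps^{-3}\log(1/\eps))$ and $\Delta\le b_\ell$.
\end{theorem}
\begin{proof}
If $\ell=2$, then $\F=2g_2\le2\Delta$ and the bound holds because the profit is nonnegative. Let $\ell\ge3$. The benchmark is attained at some $k\le\ell$. Moreover $mg_m\ge\ell g_\ell-g_\ell\ge\ell g_\ell-\Delta$. So some $k$ with $2\le k\le m$ has $kg_k\ge\F-\Delta$. Lemma~\ref{lem:phi} gives $\E[\Phi]\ge(1-6\eps)\F-(3k_0+1)\Delta$. We conclude by Lemma~\ref{lem:addtruth} and $\lambda\ge2$.
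\end{proof}

\subsection{A Matching Lower Bound}

The digital goods lower bound survives both the additive term and the restriction to thick markets. It is enough to pad the instance of~\cite{GHKS04} with buyers of very low value.

\begin{theorem}
\label{thm:lower}
Let $0<\gamma<\lambda$, $A\ge0$ and $\eps>0$. No truthful double auction has expected profit at least $\F/\gamma-Ab_\ell$ in all markets whose benchmark is attained with at most $\eps(\ell-1)$ trades.
\end{theorem}
\begin{proof}
Choose $N$ with $\lambda_N>\gamma$, an integer $M\ge N/\eps$, and $0<\eta\le1/(N+M)$. Take $N$ buyers with values drawn as in Theorem~\ref{thm:known}(b), $M$ buyers of value $\eta$, and $N+M$ sellers of cost $0$. Then $\ell=N+M$ and $b_\ell=\eta$. For $k>N$ we have $kg_k\le1<2g_2$. So the benchmark is attained with at most $N\le\eps(\ell-1)$ trades, and $\E[\F]=N\lambda_N$.

Each random buyer faces a threshold $\theta$ that is independent of its value. It pays at most $\theta\Pr[b\ge\theta]\le1$ in expectation. The other buyers pay at most $M\eta$ in total, and the sellers receive nonnegative amounts. The claimed guarantee would thus imply
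\[
N\lambda_N/\gamma-A\eta\le N+M\eta,
\]
which is false for small $\eta$.
\end{proof}

Adding sides whose agents all have value $0$ gives the same bound for every $d$.

\section{Profit Maximization in Arbitrary Markets}
\label{sec:general}

We finally give an auction with no additive loss and no assumption on the market. The number of sides is again arbitrary.

Let $c=7/4$ and draw $U$ uniformly from $[0,1)$. The numbers $c^{\,j+U}$, for $j\in\mathbb{Z}$, are called \emph{levels}. For each rank $r\le n$ define
\[
T_r=\max\{kg_k:\ k\ge3,\ r<k\le n\},\qquad
H_r=\max\{kg_{k-1}:\ 3\le k\le r\},
\]
where the maximum of an empty set is $0$. The quantity $T_r$ depends only on the ranks after $r$, and $H_r$ only on the ranks before $r$. Rank $r$ \emph{passes} if $T_r>0$ and the interval $(T_r,H_r]$ contains no level. Informally, rank $r$ trades unless the better ranks point to a higher level of profit than the worse ranks do.

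\begin{algorithm}
\caption{Auction for arbitrary markets}
\label{alg:general}
\begin{algorithmic}[1]
\STATE Set $h=\frac{11}{8}\,c\ln c=\frac{77}{32}\ln\frac74$.
\STATE With probability $2/(2+h)$, use the \emph{Vickrey rule}: if $g_2>0$, the top agent of each side wins.
\STATE Otherwise use the \emph{consensus rule}: on each side, the agents at the passing ranks win.
\end{algorithmic}
\end{algorithm}

Both rules are feasible. The Vickrey rule is monotone, and its profit is $g_2$ whenever it trades. We analyze the consensus rule for a fixed $U$.

\begin{lemma}
\label{lem:monotone}
The consensus rule is monotone.
\end{lemma}
\begin{proof}
Fix an agent $i$. Let $y_1\ge y_2\ge\cdots$ be the other values on its side. Let $o_k$ be the sum of the rank-$k$ values of the other sides. If $i$ has rank $r$, its side has value $y_k$ at each rank $k<r$ and value $y_{k-1}$ at each rank $k>r$. The quantities that decide whether $i$ wins at rank $r$ are therefore
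\begin{equation}
\label{eq:own}
T(r)=\max_{k\ge3,\ r<k\le n}k(y_{k-1}+o_k),\qquad
H(r)=\max_{3\le k\le r}k(y_{k-1}+o_{k-1}).
\end{equation}
The terms inside these maxima depend neither on $r$ nor on the bid of $i$. Suppose $i$ wins at rank $r$, and let $r'<r$. Then $T(r')\ge T(r)>0$, and $(T(r'),H(r')]$ is contained in $(T(r),H(r)]$. So $i$ also wins at rank $r'$.
\end{proof}

Let $T=T_1$. If $T\le0$, no rank passes. Otherwise let $\rho$ be the largest level that is at most $T$. Let $\kappa\ge3$ be the largest rank with $\kappa g_\kappa\ge\rho$.

\begin{lemma}
\label{lem:price}
Suppose $T>0$. Every passing rank is smaller than $\kappa$, and each trade yields a profit of at least $g_\kappa>0$.
\end{lemma}
\begin{proof}
For $r\ge\kappa$ we have $T_r<\rho$ and $H_r\ge\kappa g_{\kappa-1}\ge\rho$, so $r$ does not pass.

Now let $i$ be a winner on side $\sigma$, and use the notation of~\eqref{eq:own}. Since $i$ has rank less than $\kappa$, we have $y_{k-1}=v^\sigma_k$ for all $k\ge\kappa$. Hence $T(\kappa)=T_\kappa<\rho$, while
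\[
H(\kappa)\ge\kappa(y_{\kappa-1}+o_{\kappa-1})\ge\kappa(v^\sigma_\kappa+o_\kappa)=\kappa g_\kappa\ge\rho .
\]
So $i$ would lose at rank $\kappa$. By Lemma~\ref{lem:monotone} it would lose at every later rank as well. Its threshold is therefore at least $y_{\kappa-1}=v^\sigma_\kappa$. Summing over the sides gives $g_\kappa$ per trade.
\end{proof}

\begin{lemma}
\label{lem:consensus}
Suppose $T>0$ and $c\rho>\F+g_2$. Then the consensus rule has profit at least $(1-g_2/T)\rho$.
\end{lemma}
\begin{proof}
For $k\ge3$ we have $kg_{k-1}=(k-1)g_{k-1}+g_{k-1}\le\F+g_2$. Thus $H_r<c\rho$ for every $r$. If $r<\kappa$ then $T_r\ge\rho$, and the next level above $\rho$ is $c\rho$. So all ranks $r<\kappa$ pass. By Lemma~\ref{lem:price}, the profit is at least $(\kappa-1)g_\kappa\ge(1-1/\kappa)\rho$.

Let $k\ge3$ satisfy $kg_k=T$. Then $\kappa\ge k=T/g_k\ge T/g_2$, which proves the claim.
\end{proof}

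The loss in Lemma~\ref{lem:consensus} grows with $g_2$, and $g_2$ is the profit of the Vickrey rule. Balancing the two gives the theorem.

\begin{theorem}
\label{thm:general}
For any number of sides, Algorithm~\ref{alg:general} is truthful, never runs a deficit, and has competitive ratio at most $2+\frac{77}{32}\ln\frac74<3.35$.
\end{theorem}
\begin{proof}
The first two claims follow from Lemmas~\ref{lem:monotone} and~\ref{lem:price}. Let $P$ be the expected profit of the consensus rule. Since $\ell\ge2$ we have $g_2>0$ and $\F=\max\{2g_2,T\}$. We must show that $2g_2+hP\ge\F$. This is immediate if $2g_2\ge T$.

Otherwise, scale the values so that $\F=T=1$, and write $t=g_2\in(0,1/2)$. The level $\rho$ has density $1/(\rho\ln c)$ on $(1/c,1]$. Lemma~\ref{lem:consensus} applies when $\rho>(1+t)/c$, and the profit is nonnegative for all other $\rho$. Hence
\[
P\ge\int_{(1+t)/c}^{1}\frac{(1-t)\rho}{\rho\ln c}\,d\rho=\frac{(1-t)(3/4-t)}{c\ln c}.
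\]
It follows that
\[
2t+hP-1\ \ge\ 2t+\frac{11}{8}(1-t)\Big(\frac34-t\Big)-1\ =\ \frac{44t^2-13t+1}{32}.
\]
The last expression is positive because $13^2<4\cdot44$.
\end{proof}

\paragraph{Production costs.}
Theorem~\ref{thm:general} also holds if the auctioneer pays a public convex cost $\mathsf{C}(q)$ for making $q$ trades, where $\mathsf{C}(0)=0$. Here one may take $d=1$. Subtract the average cost $\mathsf{C}(k)/k$ from both $g_k$ and $o_k$. These sequences remain nonincreasing, and $q\le\kappa$ trades cost at most $q\,\mathsf{C}(\kappa)/\kappa$. The Vickrey rule still earns at least $g_2$, and the rest of the proof is unchanged.

\end{document}
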